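\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage[ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rep}{\mathrm{rep}}
\newcommand{\op}[1]{\textup{\texttt{#1}}}

\title{Optimal Online Split Decomposition\\ via Graph-Labelled Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cunningham's split decomposition of a connected graph is encoded by a graph-labelled tree, called its split-tree. Gioan, Paul, Tedder and Corneil showed that this tree can be built one vertex at a time in time $O((n+m)\alpha(n+m))$, provided that the vertices arrive in Lexicographic Breadth-First Search (LBFS) order. This paper removes the condition on the order. We maintain the split-trees of all components of a graph under an arbitrary online sequence of vertex insertions, deterministically, in total time $O((n+m)\alpha(n+m,n))$ on a word RAM. This is linear whenever $m\ge n\log^* n$. We also show that the inverse Ackermann factor cannot be avoided: once queries to the tree are counted, the running time is matched by a cell-probe lower bound, which holds even for LBFS orderings. The upper bound carries over to online modular decomposition.
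\end{abstract}

%======================================================================
\section{Introduction}

\emph{Split decomposition}, due to Cunningham and Edmonds~\cite{CE80,Cun82}, breaks a graph along the cuts whose edges form a complete bipartite graph. It refines modular decomposition, describes the cuts of rank one in the theory of rank-width~\cite{Oum05}, and underlies the recognition of distance-hereditary graphs and circle graphs~\cite{GP12,GPTC14b,PR26}.

When the whole graph is available, the complexity of the problem is settled. The quadratic algorithm of Ma and Spinrad~\cite{MS94} was followed by the linear time algorithms of Dahlhaus~\cite{Dah00} and of Charbit, de Montgolfier and Raffinot~\cite{CMR12}. Less is known when the decomposition has to be kept up to date as vertices arrive. Gioan and Paul~\cite{GP12} insert a vertex in time proportional to its degree, as long as the graph stays distance-hereditary. For general graphs, Gioan, Paul, Tedder and Corneil~\cite{GPTC14} described the effect of an insertion on the split-tree. Their main theorem is that all insertions can be carried out in time $O((n+m)\alpha(n+m))$ if they follow an LBFS ordering. They left open whether the factor $\alpha$, which comes from union-find, can be removed. Paul and Rutter~\cite{PR26} recently removed it for circle graphs, again along an LBFS ordering. Computing such an ordering requires the graph in advance. For general graphs and arbitrary orderings, we know of no earlier near-linear bound.

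This paper treats the online problem with no restriction on the graph or the ordering. Each vertex arrives with an unsorted list of its earlier neighbours, and the intermediate graphs may be disconnected. Queries that navigate the current split-trees may be made at any time. We prove that $n$ insertions, with $m$ edges in total, and $k$ queries can be processed deterministically in time
\[
O(M\alpha(M,n)),\qquad M=n+m+k,
\]
where $\alpha(\cdot,\cdot)$ is the two-variable inverse Ackermann function (Theorem~\ref{th:main}). As a function of $n$ and $M$, this is optimal, even for LBFS orderings (Theorem~\ref{th:lower}). So for online algorithms the question left by~\cite{GPTC14} has a negative answer. The space used is $O(m+n^{1+\varepsilon})$, or $O(n+m)$ if hashing is allowed. We also obtain the same time bound for online modular decomposition, where the classical incremental algorithms take time $O(n^2)$~\cite{MS89,McC95}.

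Algorithm~\ref{alg:over} gives the outline. Vertices are identified with their arrival times, $G_x$ is the subgraph induced by $\{1,\dots,x\}$, and $ST$ denotes the split-tree.

\begin{algorithm}[ht]
\KwIn{The vertices $1,\dots,n$, one at a time, each with its earlier neighbours.}
\KwOut{After each vertex $x$, the split-trees of the components of $G_x$.}
\For{$x=1$ \KwTo $n$}{
  \ForEach{component $C$ of $G_{x-1}$ containing a neighbour of $x$}{
     transform $ST(C)$ into $ST(C+x)$ (Section~\ref{sec:algo})\;}
  glue the resulting trees at $x$ (Lemma~\ref{lem:glue})\;
}
\caption{Online split decomposition}\label{alg:over}
\end{algorithm}

We use the incremental characterization of~\cite{GPTC14}, which is recalled in Section~\ref{sec:incr}. The algorithm of that paper relies on LBFS in three places, and each needs a replacement. First, the new vertex may be a twin of a marker vertex in a prime node, and LBFS leaves only two marker vertices to be tested. Section~\ref{sec:twins} shows that, for any ordering, a little information recorded when a marker vertex enters a prime node leaves only one. This is the main new idea. Second, the prefixes of an LBFS ordering are connected, so the tree can be rooted once and for all. Section~\ref{sec:ds} develops a representation of unrooted trees instead. Third, LBFS drives the charging argument that bounds the work on labels. In Section~\ref{sec:time} it is replaced by potential functions that do not depend on the ordering; a potential function is also used, for LBFS orderings, in~\cite{PR26}. The algorithm is assembled in Section~\ref{sec:algo}, and the lower bound is proved in Section~\ref{sec:lower}.

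%======================================================================
\section{Preliminaries}

Graphs are simple and undirected. A \emph{star} is a graph $K_{1,r}$ with $r\ge2$; it has a \emph{centre} and $r$ \emph{tips}. The \emph{nodes} of a tree $T$ are its non-leaf vertices, and $T(S)$ is the smallest subtree containing the set $S$.

\subsection{Graph-labelled trees}

\begin{definition}[\cite{GP12}]
A \emph{graph-labelled tree} (GLT) is a tree in which every node $u$ has degree at least three and is labelled by a connected graph $(V(u),E(u))$. The elements of $V(u)$, called \emph{marker vertices}, are in bijection with the tree-edges incident to $u$. The elements of $E(u)$ are \emph{label-edges}.
\end{definition}

We write $N(q)$ and $d(q)$ for the neighbourhood and the degree of a marker vertex in its label. A tree-edge has two \emph{extremities}, each a marker vertex or a leaf. If $q$ is one of them, then the other is its \emph{opposite} $\bar q$. Two sets of leaves are attached to an extremity $q$. If $\bar q$ is a leaf, then $L(q)=A(q)=\{\bar q\}$. If $\bar q\in V(u)$, then
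\begin{equation}\label{eq:rec}
L(q)=\bigcup_{t\in V(u)\setminus\{\bar q\}}L(t),\qquad A(q)=\bigcup_{t\in N(\bar q)}A(t).
\end{equation}
The leaves of $L(q)$ are said to be \emph{behind} $q$. The GLT \emph{represents} the connected graph on its leaves in which the neighbourhood of $y$ is $A(y)$. The following facts are immediate from~\eqref{eq:rec}.

\begin{remark}\label{rem:adj}
The set $A(q)$ is non-empty, and the edges between $L(q)$ and $L(\bar q)$ are the pairs in $A(q)\times A(\bar q)$. If $q,t$ are distinct marker vertices of a node, then $y\in L(q)$ and $z\in L(t)$ are adjacent if and only if $t\in N(q)$, $y\in A(q)$ and $z\in A(t)$. In particular, two vertices behind different tips of a star are non-adjacent, and all their common neighbours are behind the centre.
\end{remark}

\subsection{The split-tree}

A \emph{split} of a connected graph is a bipartition of its vertices into parts of size at least two, such that the edges between the parts form a complete bipartite graph. Cliques and stars are \emph{degenerate}. A non-degenerate graph without a split is \emph{prime}; it has minimum degree at least two. A node is called prime or degenerate according to its label.

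The \emph{node-join} along a tree-edge with marker vertices $q,\bar q$ as extremities merges the two nodes, adds all label-edges between $N(q)$ and $N(\bar q)$, and deletes $q$ and $\bar q$. Its inverse is the \emph{node-split} along a split of a label. Neither operation changes the represented graph, or the sets $L(t)$ and $A(t)$ of any other extremity $t$. A GLT is \emph{reduced} if its nodes are prime or degenerate, no two clique nodes are adjacent, and no centre of a star is opposite a tip of a star.

\begin{theorem}[\cite{Cun82,GP12}]
Every connected graph $G$ is represented by exactly one reduced GLT, its \emph{split-tree} $ST(G)$.
\end{theorem}

For $G=K_1$ or $K_2$, this tree has no node. The \emph{split-forest} of a graph consists of the split-trees of its components. The next lemma is essentially from~\cite{GP12}.

\begin{lemma}\label{lem:list}
In a split-tree, the recursion~\eqref{eq:rec} for $A(q)$ visits $O(|A(q)|)$ extremities.
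\end{lemma}

\begin{proof}
The recursion tree has $|A(q)|$ leaves. It fails to branch only when it enters a star by a tip and leaves by the centre. In a reduced GLT this cannot happen twice in a row.
\end{proof}

For a node $u$, define
\[
\lambda(u)=|E(u)|-1,\qquad \psi(u)=\sum_{q\in V(u)}|A(q)|\,(d(q)-1).
\]

\begin{lemma}\label{lem:count}
Consider a GLT representing a graph with $n\ge2$ vertices and $m$ edges.
\begin{enumerate}
\item The node-join along $q,\bar q$ increases $\sum_u\lambda(u)$ by $(d(q)-1)(d(\bar q)-1)$, and $\sum_u\lambda(u)\le m$.
\item $\sum_u\psi(u)=2m-n$. Hence the node-join of $u$ and $v$ yields a node whose $\psi$-value is $\psi(u)+\psi(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A node-join removes one node and $d(q)+d(\bar q)$ label-edges, and adds $d(q)d(\bar q)$ label-edges. Joining all nodes produces one node, labelled by the graph itself. This proves the first item.

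The recursion tree for $A(y)$, where $y$ is a leaf, has $\deg(y)$ leaves. It enters a node by $q$ exactly when $y\in A(q)$, and it then has $d(q)$ branches. Therefore $\sum_{q:\,y\in A(q)}(d(q)-1)=\deg(y)-1$, where $q$ ranges over marker vertices. Summing over $y$ gives the second item.
\end{proof}

\subsection{The model of computation}\label{sub:model}

Each node of the split-forest has a one-word \emph{name}. Distinct nodes have distinct names, and a prime node keeps its name until it is merged with another prime node. A \emph{query} asks for the opposite of an extremity, the name of the node containing a marker vertex, the type of a node, the centre of a star, or the first or next item in one of the lists $V(u)$ and $N(q)$. Queries thus give complete access to the forest. We also allow the combined query $\op{node}(y)$, which returns the name of the node adjacent to the leaf $y$.

We work on a word RAM with word length $w=\Theta(\log n)$, $w\ge\log_2 n$, and use three known tools.
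\begin{itemize}
\item \emph{Union-find}~\cite{Tar75}. With union by size and path compression, $O(M)$ operations on $O(n)$ elements take time $O(M\alpha(M,n))$, for $M\ge n$. The function $\alpha(M,n)$ is non-increasing in $M$ and is bounded for $M\ge n\log^*n$. It changes by $O(1)$ when its arguments change by constant factors.
\item \emph{Small sets}~\cite{PT14}. A set of $w^{O(1)}$ integers can be maintained deterministically, in linear space, with constant time insertion, rank and selection.
\item \emph{Dictionaries}. We need a dictionary holding $O(n)$ entries of $O(\log n)$ bits. For fixed $\varepsilon>0$, a digital tree of constant depth and fan-out at most $n^\varepsilon$, with lazily initialized arrays~\cite[Exercise~2.12]{AHU74}, gives deterministic constant time and space $O(n^{1+\varepsilon})$. Dynamic perfect hashing~\cite{DKM94} gives constant expected amortized time and space $O(n)$.
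\end{itemize}
A \emph{step} is a word operation, a dictionary operation, or a union-find operation on a universe of $O(n)$ elements. Our goal is to perform all insertions in $O(n+m)$ steps.

%======================================================================
\section{Incremental split decomposition}\label{sec:incr}

\subsection{State assignment}

Let $C$ be a connected graph with at least two vertices, and let $x$ be a new vertex whose set $S$ of neighbours in $C$ is non-empty.

\begin{definition}[\cite{GPTC14}]
An extremity $q$ is \emph{perfect} if $S\cap L(q)=A(q)$, \emph{empty} if $S\cap L(q)=\emptyset$, and \emph{mixed} otherwise. The set of perfect marker vertices of a node $u$ is $P(u)$. If $u$ is degenerate, then $P^*(u)$ is $P(u)$ without the centre, if there is one, and $E^*(u)$ is the set of all other non-mixed marker vertices of $u$.
\end{definition}

The next remark follows from~\eqref{eq:rec}.

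\begin{remark}\label{rem:test}
Let $q\in V(u)$. Then $\bar q$ is perfect if and only if the members of $N(q)$ are perfect and the members of $V(u)\setminus(N(q)\cup\{q\})$ are empty. If $V(u)\setminus\{q\}$ contains a mixed marker vertex, then $\bar q$ is mixed.
\end{remark}

\subsection{Updating the split-forest}

The following statement collects Theorem~4.14 and Propositions~4.15--4.17 and~4.20 of~\cite{GPTC14} (arXiv numbering).

\begin{theorem}[\cite{GPTC14}]\label{th:cases}
Exactly one of the following cases holds in $ST(C)$, and $ST(C+x)$ is obtained as indicated.
\begin{enumerate}
\item Some tree-edge has no mixed extremity. Subdivide it by a ternary node adjacent to $x$. This node is a clique if both extremities are perfect, and otherwise a star whose centre is opposite the empty extremity. If this would violate reducedness at a neighbouring clique or star, then instead add to that neighbour a marker vertex (a tip, for a star) opposite $x$.
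\item Some node $u$ is \emph{hybrid}: none of its marker vertices is mixed, and all their opposites are. If $u$ is prime, add to it a marker vertex adjacent to $P(u)$ and opposite $x$; the node stays prime. If $u$ is degenerate, node-split it along $(P^*(u),E^*(u))$ and subdivide the new tree-edge as in case~1.
\item The tree-edges with two mixed extremities form a non-empty subtree, the \emph{fully-mixed subtree}. From each degenerate node $u$ of this subtree, split off $P^*(u)$ if $|P^*(u)|\ge2$, and $E^*(u)$ if $|E^*(u)|\ge2$ (\emph{cleaning}). Perform the node-joins along all edges of the subtree (\emph{contraction}). Add to the resulting node a marker vertex adjacent to its perfect marker vertices and opposite $x$. This node is then prime.
\end{enumerate}
\end{theorem}

In cleaning, the marker vertex that replaces $P^*(u)$ is perfect. The one that replaces $E^*(u)$ is perfect if $u$ is a star with a perfect centre, and empty otherwise. The degenerate nodes that lie in the fully-mixed subtree after cleaning are said to be \emph{absorbed}. By Remark~\ref{rem:test}, their mixed marker vertices have mixed opposites, and so are deleted by the contraction. Thus \emph{at most two marker vertices of an absorbed node survive}.

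\begin{lemma}\label{lem:glue}
Suppose $x$ has neighbours in the components $C_1,\dots,C_r$ of $G_{x-1}$, where $r\ge2$. The split-tree of the new component is obtained from the trees $ST(C_i+x)$ by replacing the $r$ copies of the leaf $x$ with the tips of a new star, whose centre is opposite $x$.
\end{lemma}

\begin{proof}
This GLT represents the right graph by Remark~\ref{rem:adj}. As $C_i$ is connected, the leaf $x$ is not opposite the centre of a star in $ST(C_i+x)$. So the GLT is reduced.
\end{proof}

We call this operation \emph{gluing}. The passage from $ST(C)$ to $ST(C+x)$ in Algorithm~\ref{alg:over} is the \emph{round} $(x,C)$, and $S$ always denotes $N(x)\cap C$. A vertex with $r$ rounds changes the number of components by $1-r$. Hence there are fewer than $n$ rounds. Their sets $S$ have total size $m$.

A marker vertex keeps its identity under all these operations until a contraction deletes it.

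\begin{lemma}[Persistence]\label{lem:persist}
Let $q$ be a marker vertex of a tree with leaf set $C$. As long as $q$ exists, the sets $L(q)\cap C$, $A(q)\cap C$ and $A(\bar q)\cap C$ do not change. A round for $x$ adds at most $x$ to $A(q)$ and $A(\bar q)$, and gluing adds nothing.
\end{lemma}

\begin{proof}
No operation changes the bipartition of $C$ defined by the tree-edge of $q$. A vertex of $A(\bar q)$ has a neighbour across this tree-edge, so it stays in $A(\bar q)$, and $A(q)$ is its neighbourhood in $L(q)$. The same holds with $q$ and $\bar q$ exchanged. This proves everything except the assertion on gluing. The vertices brought by gluing lie on the same side as $x$, as do all their neighbours, so they belong to neither set.
\end{proof}

When a marker vertex $q$ is created, we give it a permanent \emph{representative} $\rep(q)\in A(q)$. It is $\bar q$ if $\bar q$ is a leaf, and otherwise $\rep(t)$ for an arbitrary $t\in N(\bar q)$.

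%======================================================================
\section{Twins in prime nodes}\label{sec:twins}

Let $u$ be a node with no mixed marker vertex. Call $q\in V(u)$ a \emph{twin} if $\bar q$ is perfect, that is, if $N(q)=P(u)\setminus\{q\}$. In that case
\begin{equation}\label{eq:twin}
S=A(\bar q)\ \text{ if $q$ is empty},\qquad S=A(q)\cup A(\bar q)\ \text{ if $q$ is perfect}.
\end{equation}
To distinguish cases 1 and 2 of Theorem~\ref{th:cases}, we must decide in $O(|S|)$ steps whether a twin exists. One could try to store both sets in~\eqref{eq:twin} for every $q$ and look $S$ up. However, listing these sets whenever a marker vertex enters a prime node is too expensive. We store only those that the potential $\psi$ can pay for. The others all come from stars, and one or two vertices will stand in for each of them.

\subsection{Keys and witnesses}

A marker vertex is \emph{born} in the round in which it first belongs to a prime node. Either it is the \emph{new} marker vertex opposite $x$, or it survives from an absorbed node $v$. In the latter case its \emph{type} is \emph{clique}, \emph{tip} or \emph{centre}, according to its role in $v$.

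\begin{definition}\label{def:keys}
A marker vertex $q$ of a prime node has the following \emph{keys} and \emph{witnesses}.
\begin{center}\upshape
\begin{tabular}{l|l|l}
type & keys & witnesses\\ \hline
new or clique & $A(\bar q)$ and $A(q)\cup A(\bar q)$ & none\\
tip & $A(\bar q)$ & $\rep(t)$, for one tip $t\ne q$ of $v$\\
centre & none & $\rep(t)$ and $\rep(t')$, for two tips $t\neq t'$ of $v$
\end{tabular}
\end{center}
Keys refer to the current forest, while witnesses are fixed at birth. With respect to $S$, a marker vertex is a \emph{candidate} if it has centre type and both its witnesses are in $S$, or if it has tip type, is perfect, and its witness is not in $S$.
\end{definition}

\begin{lemma}\label{lem:twin}
Let $u$ be a prime node with no mixed marker vertex, and let $q\in V(u)$ be a twin. Then either $S$ is a key of $q$, or $q$ is the candidate in $V(u)$ with the largest representative.
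\end{lemma}

\begin{proof}
Assume $S$ is not a key of $q$. By~\eqref{eq:twin}, either $q$ has centre type, or it has tip type and is perfect. In the first case, both witnesses were in $A(\bar q)$ at birth. In the second, the witness was outside $A(q)\cup A(\bar q)$. By persistence and~\eqref{eq:twin}, $q$ is a candidate.

Let $p\ne q$ be another candidate in $V(u)$, born in the round $(x',C')$ from the absorbed star $v$. Then $\rep(p)\in C'$, so $\rep(p)<x'$. Put $y=\rep(q)$. It suffices to prove $y\ge x'$, so suppose $y<x'$. We use two observations.
\begin{enumerate}
\item[(a)] If $y$ has a neighbour in $C'$, then $y\in C'$, because $C'$ is a component of $G_{x'-1}$.
\item[(b)] Vertices of $C'$ that were behind different marker vertices of $v$ are now behind different marker vertices of $u$. Indeed, the node containing $p$ has not been split since, and a node-join only refines the partition of the leaves defined by a node.
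\end{enumerate}

Suppose $p$ has centre type, with witnesses $a,b\in S$. They are non-adjacent. If $a\in L(q)$, then $b\notin L(q)$ by~(b). Then~\eqref{eq:twin} gives $a\in A(q)$ and $b\in A(\bar q)$, which makes them adjacent. So $a\notin L(q)$, and likewise $b\notin L(q)$. Hence $a,b\in A(\bar q)$, and $y$ is adjacent to both. By~(a) and Remark~\ref{rem:adj}, $y$ was behind the centre $p$ of $v$. It is still behind $p$, which contradicts $y\in L(q)$.

Suppose $p$ has tip type, with witness $z\notin S$. Since $p\in P(u)\setminus\{q\}=N(q)$, the vertex $y$ is adjacent to $\rep(p)$. So $y\in C'\setminus L(p)$ by~(a), and $y$ belonged to $A(c)$, where $c$ is the centre of $v$. Therefore $y$ is adjacent to $z$. Moreover $z\notin L(q)$, by~(b). It follows that $z\in A(\bar q)\subseteq S$, again a contradiction.
\end{proof}

\subsection{Listing the candidates}

Candidates of tip type are found by scanning $P(u)$. A candidate of centre type may be empty, and has to be found from its witnesses. Let $W$ be the multigraph on the vertices of $G$ that has one edge for each marker vertex of centre type ever born, joining its two witnesses.

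\begin{lemma}\label{lem:sparse}
Every set $Z$ of vertices spans at most $3|Z|$ edges of $W$.
\end{lemma}

\begin{proof}
Let $H$ be the forest obtained by performing all the updates except the node-joins. A prime node then corresponds to a subtree of $H$, and a leaf added to it is attached to any node of that subtree. An absorbed star $v$ is a node of $H$ that is never split again. So the way it separates the leaves of its tree at the time of absorption is permanent. Also, $v$ never separates two leaves that lie together in another tree at that time.

If $v$ defines the edge $ab$ of $W$, let $y$ be the representative of its centre. Then $y$ is a common neighbour of $a$ and $b$, and $v$ is the median of $a,b,y$ in $H$.

Let $H(Z)$ be the union of the paths of $H$ between members of $Z$. It has at most $|Z|$ nodes of degree at least three, and they divide it into at most $2|Z|$ paths. Each absorbed star defines at most one edge of $W$, and it lies on $H(Z)$ if that edge is inside $Z$. It remains to show that at most one such star is interior to each path.

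Let $v$ and $v'$ be such stars interior to the same path, with triples $a,b,y$ and $a',b',y'$, where $v'$ is absorbed no later than $v$. The path from $a'$ to $b'$ passes through $v$ by the same two edges as the path from $a$ to $b$. Hence, when $v$ was absorbed, $a'$ and $b'$ were behind different tips of $v$. Their common neighbour $y'$ was then behind its centre. So $v$ is the median of $a',b',y'$, that is, $v=v'$.
\end{proof}

\begin{corollary}\label{cor:pairs}
The multigraph $W$ can be maintained in total time $O(n)$ so that the edges inside any given set $S$ can be listed in time $O(|S|)$.
\end{corollary}

\begin{proof}
We use the method of Brodal and Fagerberg~\cite{BF99}. Orient each new edge arbitrarily. While some vertex has $\delta\ge9$ outgoing edges, reverse all of them. A query scans the at most $8|S|$ edges directed out of vertices of $S$.

By Lemma~\ref{lem:sparse} and Hall's theorem, the final multigraph has an orientation with all out-degrees at most three. Count the edges that disagree with it. Each of the at most $3n$ insertions raises the count by at most one. Reversing $\delta$ edges as above lowers it by at least $\delta-6\ge\delta/3$. So there are $O(n)$ edge reversals.
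\end{proof}

%======================================================================
\section{Two auxiliary data-structures}\label{sec:ds}

This section is independent of split decomposition.

\subsection{Recognizing equal sets}

Keys will be compared by means of a trie. The difficulty is that they are produced unsorted, and we cannot afford to sort them.

\begin{lemma}\label{lem:sets}
One can maintain $O(n)$ subsets of $\{1,\dots,n\}$, each pointing to a record, so that two sets point to the same record if and only if they are equal. The following operations are supported:
\begin{itemize}
\item $\op{create}(K)$ makes a set from an unsorted list $K$, in $O(1+|K|)$ steps;
\item $\op{append}(K,x)$ adds $x\notin K$ to an existing set in $O(1)$ steps, provided that no integer larger than $x$ has been used so far.
\end{itemize}
\end{lemma}

\begin{proof}
Put $r_0=0$ and $r_{j+1}=r_j+1+\lfloor r_j/w^2\rfloor$. Only $O(w^3)$ of these numbers are at most $n$. The $j$-th \emph{block} of a set consists of its elements with ranks in $(r_j,r_{j+1}]$. A set is thus a sequence of full blocks followed by one partial block, which may be empty.

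A list $K$ of size $d$ can be divided into unsorted blocks in time $O(d)$. If $d\le w^4$, sort it with the structure for small sets. Otherwise store it in $\lceil d/w^4\rceil$ small sets, so that a rank in $K$ is computed in time $O(d/w^4)$. Find the $O(w^3)$ block boundaries by binary searches over $\{1,\dots,n\}$, each using $O(w)$ rank computations. Store the boundaries in one more small set, and use it to distribute the elements.

The records are the nodes of a trie, in which a set is spelled in increasing order. One child of each node is stored at the node, and the others in the dictionary. The trie has $O(n)$ leaves, so this takes $O(n)$ dictionary entries. A node whose depth is some $r_j$ is \emph{major}, and the major nodes one block below it are its \emph{successors}. Every node other than the root points to its parent and to its nearest major proper ancestor. A major node stores the number of sets whose path contains it, and a \emph{favourite} successor for which this number is largest, as in heavy path decomposition~\cite{ST83}. If the trie below a major node begins with a single unbranched block, that block may be stored unsorted, as one \emph{long edge}. To \emph{expand} the long edge is to sort it and replace it with an ordinary path.

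The operation $\op{create}$ starts at the root. At a major node $\nu$, the next full block $B$ is treated as follows.
\begin{enumerate}
\item If $\nu$ was made during the present operation, attach a new successor by a long edge carrying $B$.
\item Otherwise, if $B$ is the block leading to the favourite of $\nu$, move there. This is tested in time $O(|B|)$, by marking $B$ and scanning the other block.
\item Otherwise make a \emph{slow move}: expand the long edge of $\nu$ if it has one, sort $B$, and follow or create the ordinary path spelling $B$.
\end{enumerate}
The partial block is always treated by a slow move. Counters and favourites along the path are then updated.

A slow move on a full block ends either at a new node, after which rule~1 applies to all remaining full blocks, or at a successor whose counter is at most half that of $\nu$. So there are $O(w)$ slow moves. Those at depths $r_j<w^2$ involve blocks of size at most one, and cost $O(1+d)$ in total. Any other involves blocks of size at most $2d/w^2$, and costs $O(d/w)$ by comparison sorting. The total is $O(1+d)$.

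The operation $\op{append}$ follows or creates one ordinary edge, and updates at most one counter and one favourite. It never starts at a node with a long edge. Indeed, a node reached at the end of $\op{create}$ has none. A node reached by $\op{append}$ has no child at that time, by the condition on $x$. And a node can only acquire a long edge during the operation that makes it.
\end{proof}

\subsection{Spanning subtrees in an unrooted forest}

Consider a forest, whose vertices we call \emph{points}, under the following updates: create an isolated point; \op{link} two points of different trees by an edge; \op{subdivide} an edge; \op{contract} an edge; and $\op{split}(u,X)$, which moves a listed set $X$ of edges from $u$ to a new point adjacent to $u$. A point is \emph{plain} if it was not produced by a contraction, and only plain points may be split. For a set $S$ of at least two plain points of a tree $T$, the query $\op{span}(S)$ lists the edges of $T(S)$.

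Forests under linking and contraction were handled in inverse Ackermann time by Westbrook and Tarjan~\cite{WT92} and by La Poutr\'e~\cite{LaP00}. We also need \op{split}. We borrow their idea of dividing trees into rooted pieces, and combine it with tabulation of small trees, in the manner of Gabow and Tarjan~\cite{GT85}.

\begin{lemma}\label{lem:forest}
A sequence of $O(n)$ updates, mixed with \op{span} queries, can be processed in $O\bigl(n+\sum|X|+\sum|T(S)|\bigr)$ steps.
\end{lemma}

\begin{proof}
Every point has a doubly linked list of edge-ends, and every edge-end refers to its point through union-find. A contraction is a union, and a split redirects the listed ends to a fresh element. Another union-find structure identifies the tree of a point. The \emph{weight} of a tree is the number of points ever created in it; weights add under \op{link}.

\medskip\noindent\emph{The rooted representation.}
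Suppose each tree has a root, and every other point stores the edge to its parent. Updates other than \op{link} then take $O(1+|X|)$ steps, even a split of a point that is not plain. For \op{link}, reroot the lighter tree. If $N$ points are created and no tree exceeds weight $N'$, rerooting takes $O(N\log N')$ steps in total.

The query $\op{span}(S)$ is answered as in~\cite{GP12}. Mark the points of $S$ and put a token on each. In every pass, each token not at the root moves to the parent of its point. It disappears if that parent is marked, and marks it otherwise. Stop when one token is left. The traversed edges form $T(S)$ together with a path above it, which is discarded. Each pass traverses a new edge of $T(S)$ and at most one edge outside it. So the query takes $O(|T(S)|)$ steps.

It remains to avoid the cost of rerooting. Let $s=\lceil\sqrt w\,\rceil$. A tree has \emph{class} $0$, $1$ or $2$ according as its weight lies in $[1,s)$, $[s,s^2)$ or $[s^2,\infty)$.

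\medskip\noindent\emph{Trees of class $0$.}
Number consecutively the edges ever created in the tree. A link concatenates two numberings, and a new edge goes last. The tree, with numbered edges and distinguished edge-ends, has a code of $O(s\log s)=o(\log n)$ bits. All updates and queries on codes can be tabulated in time $o(n)$. So we only need to convert between edges and their numbers.

Keep the edges of the tree as one set of a union-find structure. The root element stores its number, and any other element stores the difference between its number and that of its parent. A find then yields the number of an edge. For the converse, the root also stores one word listing all these differences in numerical order of the elements, with $0$ for the root itself. The dictionary maps an element and a difference to the corresponding child. Given a number, read from the word the numbers on its path to the root, descend along this path through the dictionary, and perform a find on the edge reached. This work, including the changes to the word and the dictionary caused by path compression, is proportional to the cost of that find. A union concatenates two words and changes one entry.

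\medskip\noindent\emph{Trees of class $c\in\{1,2\}$.}
Some edges are subdivided once by a dummy point, which is hidden from the user. The edges are partitioned into subtrees called \emph{clusters}. Each cluster is stored in the rooted representation, on private copies of its points, and each copy knows its cluster. A point lying in several clusters is a \emph{hub}. The \emph{cluster tree} has the clusters and hubs as its points, with one edge for each copy of a hub. It is also stored in the rooted representation. Every hub will be a dummy or the result of a contraction.

When an update produces a tree of class $c$ from trees of smaller class only, rebuild it as a single cluster. When a link joins a tree of class $c$ to one of smaller class, and the result has class $c$, add the new edge and the smaller tree to a cluster containing the other endpoint. A point takes part in such work only when its class rises, so the total is $O(n)$ steps. When a link joins two trees of class $c$, and the result has class $c$, subdivide the new edge by a dummy. Add each half to a cluster containing its other end, and link the two cluster trees through the new hub.

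A split or a subdivision takes place inside one cluster. So does a contraction; an edge carrying a dummy is contracted one half at a time. If just one end of the contracted edge is a hub, the merged copy takes over its edge in the cluster tree. If both ends are hubs, they are merged in the cluster tree, by splitting their two edges off the cluster and contracting both.

Each cluster of class $c$ is created from weight at least $s^c$ that enters this class for the first time. So there are $O(n/s^c)$ such clusters. A cluster tree has had fewer hubs created, and hence fewer merges of hubs, than it has clusters. Its weight is therefore proportional to its number of clusters, which is less than $s$ in class~$1$. Rerooting cluster trees thus takes $O((n/s)\log s+(n/s^2)\log n)=O(n)$ steps.

To answer $\op{span}(S)$, first span, in the cluster tree, the clusters meeting $S$. In each cluster obtained, span its points of $S$ together with its copies of the hubs obtained. Each of these clusters has at least two points to span, and so contributes an edge or a half-edge to $T(S)$. The query takes $O(|T(S)|)$ steps.
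\end{proof}

%======================================================================
\section{An online split decomposition algorithm}\label{sec:algo}

\subsection{The data-structure}

The split-forest is stored by Lemma~\ref{lem:forest}, with extremities as edge-ends. Leaves and degenerate nodes are plain points. The copies of $x$ in Lemma~\ref{lem:glue} are represented by a single point, to which each tree is linked in its round, and which then becomes the new star. The neighbours of $x$ are grouped by component with one find each.

A node stores its name, its type, the list of its marker vertices, their number, and its centre if it is a star. Only prime nodes store label-edges. They do so in doubly linked adjacency lists with cross pointers and degree counters. The entries of these lists are read through a union-find structure on marker vertices.

The keys are stored by Lemma~\ref{lem:sets}, and each record has a doubly linked list of the existing marker vertices that have it as a key. The multigraph $W$ is stored by Corollary~\ref{cor:pairs}, each edge pointing to the marker vertex that defined it. Every query of Subsection~\ref{sub:model} takes $O(1)$ steps.

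\subsection{State assignment and case identification}

Consider a round $(x,C)$, and let $T=ST(C)$. If $|C|=1$, the round is a single link. If $|C|\ge2$ and $S=\{y\}$, case~1 of Theorem~\ref{th:cases} holds for the tree-edge at $y$. Otherwise we use Algorithm~\ref{alg:case}, whose first part is an unrooted version of the pruning in~\cite{GPTC14}.

\begin{algorithm}[ht]
compute $T(S)$ by $\op{span}(S)$, and let $R$ be the subtree formed by its nodes\;
record as perfect the marker vertices opposite the leaves in $S$\;
\While{$R$ has an untested node $u$ with exactly one neighbour in $R$}{
  let $q\in V(u)$ be the marker vertex towards that neighbour\;
  test $\bar q$ by Remark~\ref{rem:test}; if it is perfect, record this and delete $u$ from $R$\;
}
\If{$R$ has at least two nodes}{\KwRet the fully-mixed subtree $R$\;}
let $u$ be the node of $R$\;
\eIf{$u$ is prime}{
  call $\op{create}(S)$; if $S$ is a key of some $q$, \KwRet the tree-edge of $q$\;
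  select the candidate in $V(u)$ with the largest representative, if there is one\;
}{
  if $u$ is a star, select its centre and one perfect tip\;
  if $u$ is a clique, select one marker vertex, empty if possible\;
}
\If{a selected marker vertex is a twin}{\KwRet its tree-edge\;}
\KwRet the hybrid node $u$\;
\caption{Case identification for $|S|\ge2$}\label{alg:case}
\end{algorithm}

\begin{lemma}\label{lem:case}
Algorithm~\ref{alg:case} returns a tree-edge, a node or a subtree as in Theorem~\ref{th:cases}, and determines the states needed for the update. If the round performs $j$ node-joins, then $|T(S)|=O(|S|+j)$, and the algorithm takes $O(|S|+j)$ steps.
\end{lemma}

\begin{proof}
The non-empty marker vertices of a node of $T(S)$ are those whose tree-edges lie in $T(S)$. When $u$ is tested, all of these except $q$ have been recorded as perfect. Compare $d(q)$ with their number, and scan $N(q)$ only if the two agree. The cost of the test is then proportional to the degree of $u$ in $T(S)$. A selected marker vertex is tested in the same way.

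After the loop, each tree-edge leaving $R$ has a non-mixed extremity in a node of $R$. By Remark~\ref{rem:test}, no tree-edge outside $R$ has two mixed extremities. Suppose $R$ has at least two nodes. Each end-node of $R$ failed its test, so the corresponding $\bar q$, being non-empty, is mixed. By Remark~\ref{rem:test} again, both extremities of every edge of $R$ are mixed. Thus $R$ is the fully-mixed subtree.

Suppose $R$ is a single node $u$. It has no mixed marker vertex and at least two perfect ones, so none of the opposites is empty. Hence either $u$ has a twin, whose tree-edge falls under case~1, or $u$ is hybrid. If $S$ is a key of $q$, then the tree-edge of $q$ also falls under case~1. Otherwise we claim that a twin is selected whenever one exists. For prime $u$ this is Lemma~\ref{lem:twin}. In a star, a tip $q$ can only be a twin if $P(u)$ consists of $q$ and the centre. In a clique, $q$ is a twin exactly when all other marker vertices are perfect. This proves correctness.

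The candidates are listed in $O(|S|)$ steps, by scanning $P(u)$ and the edges of $W$ inside $S$. Marker vertices that have been deleted or are not in $V(u)$ are discarded. In a clique, it suffices to scan the first $|P(u)|+1$ marker vertices.

Finally, $R$ has $j+1$ nodes. The rest of $T(S)$ consists of the recursion trees of the sets $A(q)$, for the perfect marker vertices $q$ of nodes of $R$. These sets partition $S$, so Lemma~\ref{lem:list} gives $|T(S)|=O(|S|+j)$.
\end{proof}

\subsection{Node-splits and node-joins}\label{sub:joins}

A node-split that separates $P^*(u)$ moves $P^*(u)$ to the new node. One that separates $E^*(u)$ during cleaning moves the complement of $E^*(u)$. Only non-empty marker vertices are moved, so all node-splits of the round take $O(|T(S)|)$ steps. Adding the marker vertex opposite $x$ takes $O(|S|)$ steps.

Before a contraction, we choose the witnesses of the surviving marker vertices of absorbed stars, and write out the adjacency lists of all absorbed nodes. The node-joins are then performed in any order. Each one contracts a tree-edge, concatenates two lists of marker vertices, and removes its extremities $q,\bar q$ from the lists in which they occur. The label is updated in one of two ways.
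\begin{itemize}
\item Suppose one extremity, say $q$, has a single neighbour $c$. Delete the label-edge $qc$, and append the adjacency list of $\bar q$ to that of $c$. Unite $\bar q$ with $c$, so that entries naming $\bar q$ now name $c$. This takes $O(1)$ steps.
\item Otherwise, delete the label-edges at $q$ and $\bar q$, and add the $d(q)d(\bar q)$ new ones individually. Here $d(q)d(\bar q)\le4(d(q)-1)(d(\bar q)-1)$.
\end{itemize}
In both cases the node-join takes $O(1+(d(q)-1)(d(\bar q)-1))$ steps. The contracted node inherits the name of one of its prime constituents, if it has any.

\subsection{Updating the keys}\label{sub:keys}

Once $ST(C+x)$ has been formed, run the recursion~\eqref{eq:rec} for $A(x)=S$. It visits exactly the extremities $t$ with $x\in A(\bar t)$. By persistence, it therefore finds every earlier key that has to change, and the only change is to append $x$. This takes $O(|S|)$ steps, by Lemma~\ref{lem:list}.

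Then, for each marker vertex born in the round, list its keys by~\eqref{eq:rec} and create them. By Lemmas~\ref{lem:list} and~\ref{lem:sets}, the cost is proportional to their size. If the marker vertex has centre type, add its edge to $W$. This completes the round.

%======================================================================
\section{An amortized running time analysis}\label{sec:time}

Three quantities remain to be bounded: the number of updates to the forest, the work on labels, and the size of the keys at birth.

\subsection{Bounding the number of updates}

\begin{lemma}\label{lem:updates}
For every ordering, there are $O(n)$ node-joins, and $O(n)$ nodes and marker vertices are created. In particular, the forest undergoes $O(n)$ updates.
\end{lemma}

\begin{proof}
Let $\Phi$ be the number of prime nodes plus the sum of $|V(u)|-2$ over the degenerate nodes. Every node contributes at least one, and splitting a degenerate node preserves $\Phi$. A round without contraction raises $\Phi$ by at most one. Gluing $r$ trees raises it by $r-1$. A contraction with $j$ node-joins replaces $j+1$ nodes with one prime node, and so lowers $\Phi$ by at least $j$. As there are fewer than $n$ rounds, there are fewer than $2n$ node-joins.

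Each node-join lowers the number of tree-edges by one, while each link, split or subdivision raises it by one. The final forest has fewer than $2n$ tree-edges. The remaining assertions follow.
\end{proof}

This justifies the hypotheses of Lemmas~\ref{lem:sets} and~\ref{lem:forest}, and shows that all union-find structures have $O(n)$ elements.

\subsection{Bounding the work on labels and keys}

\begin{lemma}\label{lem:labels}
Writing out the absorbed nodes and performing the node-joins takes $O(n+m)$ steps in total.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the sum of $\lambda(u)$ over the nodes whose label-edges are stored. Writing out an absorbed node $v$ takes $O(|E(v)|)$ steps, and raises $\Lambda$ by $|E(v)|-1\ge|E(v)|/2$. By Lemma~\ref{lem:count} and Subsection~\ref{sub:joins}, a node-join raises $\Lambda$ by some $\delta\ge0$ and takes $O(1+\delta)$ steps. No operation lowers $\Lambda$, and its final value is at most $m$. Now apply Lemma~\ref{lem:updates}.
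\end{proof}

\begin{lemma}\label{lem:keysize}
The total size of the keys, each measured at its creation, is $O(n+m)$.
\end{lemma}

\begin{proof}
The keys of a new marker vertex are $S$ and $S\cup\{x\}$. Any other key belongs to a marker vertex $q$ surviving from an absorbed node $v$. Consider $v$ just after cleaning. If it is a clique, then all degrees in it are at least two, so
\[
|A(q)\cup A(\bar q)|=\sum_{t\in V(v)}|A(t)|\le\psi(v).
\]
If it is a star with centre $c$, and $q$ is a tip, then $|A(\bar q)|=|A(c)|\le\psi(v)$. The rest of the round adds at most $x$ to these sets. So $v$ accounts for at most four keys, each of size at most $\psi(v)+1$.

Let $\Psi$ be the sum of $\psi(u)$ over the prime nodes. By Lemma~\ref{lem:count}, a contraction raises $\Psi$ by at least the sum of $\psi(v)$ over its absorbed nodes. No other operation lowers $\Psi$, since none shrinks a set $A(q)$ or lowers a degree in a prime node. The final value of $\Psi$ is at most $2m$. Hence $\sum_v\psi(v)\le2m$, where $v$ ranges over all absorbed nodes.
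\end{proof}

\subsection{The running time}

We can now state the main result.

\begin{theorem}\label{th:main}
Fix $\varepsilon>0$. The split-forest can be maintained deterministically, under any online sequence of $n$ vertex insertions with $m$ edges in total and $k$ queries, in time
\[
O(M\alpha(M,n)),\qquad\text{where } M=n+m+k,
\]
and space $O(m+n^{1+\varepsilon})$. A Las Vegas version has the same expected running time and uses space $O(n+m)$.
\end{theorem}

\begin{proof}
Correctness follows from Theorem~\ref{th:cases} and Lemmas~\ref{lem:glue} and~\ref{lem:case}.

In a round with $j$ node-joins, case identification, node-splits, the attachment of $x$ and the updating of earlier keys take $O(|S|+j)$ steps. By Lemma~\ref{lem:updates}, this sums to $O(n+m)$. Contractions and new keys take $O(n+m)$ steps, by Lemmas~\ref{lem:labels} and~\ref{lem:keysize}. Gluing, the maintenance of $W$ and the remaining work in Lemma~\ref{lem:forest} take $O(n)$ steps, and the queries take $O(k)$.

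These $O(M)$ steps take time $O(M\alpha(M,n))$. Apart from the dictionary, the space is $O(n+m)$. The two dictionaries of Subsection~\ref{sub:model} give the two versions.
\end{proof}

\begin{corollary}
The modular decomposition tree of a graph, with its quotient graphs, can be maintained under online vertex insertions within the same bounds.
\end{corollary}

\begin{proof}
We use the correspondence between the two decompositions described in~\cite{GP12}. Insert first an extra vertex $\rho$, make it adjacent to all later vertices, and root the split-tree at $\rho$. In each node, the marker vertex towards $\rho$ is universal, and every other marker vertex $q$ has $A(q)=L(q)$. So the sets $L(q)$ are modules, and deleting the universal marker vertex leaves their quotient graph.

Cliques give series nodes and stars give parallel nodes. A prime label gives a quotient with no non-trivial module, since such a module would define a split of the label. By reducedness, no two series nodes and no two parallel nodes are adjacent. This is the modular decomposition tree.
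\end{proof}

%======================================================================
\section{A matching lower bound}\label{sec:lower}

An ordering is an \emph{LBFS ordering}~\cite{RTL76} if each vertex, among those not yet chosen, has a lexicographically largest adjacency vector to the vertices already chosen. In the \emph{cell-probe model}, the time of an operation is its number of memory accesses, counted as at least one. Lower bounds in this model apply to the word RAM, whatever the space.

In the \emph{set union problem}, we start from $N$ named singletons. A union merges two sets given by their names and names the result. A find returns the name of the set containing a given element.

\begin{theorem}[\cite{FS89}]\label{th:FS}
For $f\ge N$, every deterministic cell-probe algorithm for set union with cells of $O(\log N)$ bits takes time $\Omega(f\alpha(f,N))$ on some sequence of $N-1$ unions and $f$ finds.
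\end{theorem}

Set union is the usual source of lower bounds for online connectivity problems; see~\cite{WT92}. The point of the next reduction is that it respects LBFS.

\begin{theorem}\label{th:lower}
Let $k\ge n$. Every deterministic cell-probe algorithm with cells of $O(\log n)$ bits that supports vertex insertions and \op{node} queries takes time $\Omega(k\alpha(k,n))$ on some sequence with at most $n$ insertions, $O(n)$ edges and at most $k$ queries. The insertions can be taken to follow an LBFS ordering of a connected graph.

Moreover, time $\Omega(n\alpha(n,n))$ is needed on such orderings even if there are no queries, and each insertion only has to return the name of the node adjacent to the new leaf.
\end{theorem}

\begin{proof}
We simulate set union on $N=\lfloor n/9\rfloor$ elements. Insert a vertex $\rho$, and then vertices $o_1,\dots,o_{2N+2}$ adjacent only to $\rho$. For each element $a$ in turn, insert the vertices of a path $a_1a_2a_3a_4$ in this order, all adjacent to $\rho$. The path and $\rho$ induce a gem, which is prime.

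The split-tree now has the following form, which will be preserved. There is one star, whose centre is opposite $\rho$. Its tips lead to the unused vertices $o_i$, and to one prime node $u_X$ for each current set $X$. There is no other node, and for every $a\in X$ the leaves $a_1,\dots,a_4$ are adjacent to $u_X$.

To unite $X$ and $Y$, take stored members $a\in X$ and $b\in Y$, and the first unused $o_i$. Insert a vertex $x_i$ with $S=\{o_i,a_1,b_1\}$. Let $t$ be the tip leading to $u_X$. It is mixed, because $S\cap L(t)=\{a_1\}$ while $a_2\in A(t)$. Its opposite is mixed, because $o_i\in S\cap L(\bar t)$ while $A(\bar t)=\{\rho\}$. The same holds for $Y$, and no other tree-edge has two mixed extremities. In case~3 of Theorem~\ref{th:cases}, cleaning splits off the centre with the empty tips. Contraction then merges $u_X$ and $u_Y$ into one prime node, adjacent also to $o_i$ and $x_i$. The form of the tree is preserved.

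We keep a table from names of prime nodes to names of sets. It is updated by a \op{node} query on the new leaf after the insertion of each $a_4$ and each $x_i$; the other prime nodes keep their names. A find on $a$ is then the query $\op{node}(a_1)$ followed by a table lookup.

The ordering is an LBFS ordering. Indeed, all neighbours of $\rho$ precede the $x_i$. The $o_i$ are adjacent to no other neighbour of $\rho$, so they may come first, and then the paths may be traversed one after another. Finally, the earliest neighbour of $x_i$ is $o_i$, so LBFS takes the $x_i$ in increasing order of $i$.

The simulation adds $O(1)$ time per operation. Theorem~\ref{th:FS} with $f=\lfloor k/2\rfloor$ gives the first assertion.

For the second, take $f=N$. Simulate a find on $a\in X$ by inserting a vertex $x_i$ adjacent only to $a_1$ and to the first unused $o_i$. As above, $o_i$ and $x_i$ become adjacent to $u_X$. This node is not merged with another prime node, so the insertion returns its name. At most $8N+3$ vertices are used, which is at most $n$ for large $n$.
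\end{proof}

We close with two limits of these results. First, the lower bound concerns online algorithms that report nodes. It does not exclude a linear time incremental construction when the graph is known in advance, or a faster algorithm that never has to name a node.

Second, the deterministic version of Theorem~\ref{th:main} may use superlinear space on sparse graphs, because of the dictionary. This reflects a problem contained in ours. Start from a long cycle, and insert vertices with one neighbour in each of two distant arcs. The new leaf is adjacent to a star exactly when its pair of neighbours has occurred before. A deterministic algorithm with linear space and the same running time would therefore detect repetitions online among $n$ keys from a universe of size $n^2$, in linear space and time $O(n\alpha(n,n))$.

\end{document}
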